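\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}\nolimits}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\begin{document}

\title{\textbf{\Large The optimal decay estimate for the heat semigroup
in a twisted Dirichlet-Neumann strip}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the heat flow in a planar strip whose Dirichlet and Neumann sides
are interchanged at one cross-section. Krej\v{c}i\v{r}\'{\i}k and Zuazua
proved that the shifted semigroup, acting on data with a Gaussian weight,
has polynomial decay rate at least $3/4$, and they conjectured equality.
We prove the conjecture and find the best constant in the estimate by
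$(1+t)^{-3/4}$, for every width of the strip. This constant equals one
precisely up to a critical width. We also obtain the best estimate by
$t^{-3/4}$ for arbitrary even weights, and the asymptotic profile of the
solutions. The proofs rest on a closed formula for the generalized
eigenfunctions at the bottom of the spectrum.
\end{abstract}

\section{Introduction}

Our subject is the initial value problem
\[
  u_t-\Delta u=0\,,\qquad u(\cdot,0)=u_0\in L^2(\Omega)\,,
\]
in the strip $\Omega:=\R\times(-a,a)$, whose points are written $(x,y)$.
The Dirichlet condition is imposed on one of the sets
\[
  \Gamma_\pi^D:=\big((-\infty,0)\times\{-a\}\big)\cup\big((0,\infty)\times\{a\}\big)\,,
  \qquad \Gamma_0^D:=\R\times\{-a\}\,,
\]
and the Neumann condition on the rest of the boundary. We speak of the twisted
($\theta=\pi$) and the untwisted ($\theta=0$) strip. Both Laplacians
$-\Delta_\theta$ have spectrum $[E_1,\infty)$, where
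\[
  E_1=b^{-2}\,,\qquad b:=4a/\pi\,.
\]
The twist becomes visible when $S_\theta(t):=e^{(\Delta_\theta+E_1)t}$ acts on
localized data. Put $K(x):=e^{x^2/4}$ and let $\gamma_\theta$ be the supremum
of those $\gamma$ for which, with some constant $C$,
\begin{equation}\label{rate}
  \forall t\geq0\,,\qquad
  \|S_\theta(t)\|_{L^2(\Omega,K)\to L^2(\Omega)}\leq C\,(1+t)^{-\gamma}\,.
\end{equation}
Krej\v{c}i\v{r}\'{\i}k and Zuazua \cite[Thm.~1]{KZ2} proved that
$\gamma_0=1/4$ and $\gamma_\pi\geq3/4$, and conjectured that $\gamma_\pi=3/4$.
Their argument does not control $C$ as $\gamma\to3/4$. They also showed that in
the twisted strip one can take $C=1$ and $\gamma=1/4+c$ for some $c>0$, and
asked for the optimal $c$ and its dependence on $a$.

To state our answers, let $\M:=\{-3,5,-7,9,\dots\}$ and
\[
  \J_\mu(y):=(2a)^{-1/2}\big(\cos(\mu y/b)-\sin(\mu y/b)\big)\,.
\]
The functions $\J_m$ with $m\in\{1\}\cup\M$ are the normalized transverse modes
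of the right half of the twisted strip. We shall construct two solutions of
$-\Delta h=E_1h$ which satisfy the twisted boundary conditions. They are given
by $h^\pm(-x,-y)=\pm h^\pm(x,y)$ and
\begin{equation}\label{h}
  h^\pm(x,y)=(x+\lambda_\pm b)\,\J_1(y)
  +b\sum_{m\in\M}c_m^\pm\,e^{-\sqrt{m^2-1}\,x/b}\,\J_m(y)\,,\qquad x>0\,.
\end{equation}
Here $\lambda_+=\lambda$, $\lambda_-=\lambda-1$,
\begin{equation}\label{lambda}
  \lambda:=1+\sum_{n=3,5,7,\dots}(-1)^{(n+1)/2}
  \Big(\frac{n}{\sqrt{n^2-1}}-1\Big)\approx1.0466\,,
\end{equation}
and the $c_m^\pm$ are the absolute constants obtained by setting $E=1$ in the
explicit formula \eqref{c} below. Define $C_a>0$ by
\begin{equation}\label{Ca}
\begin{gathered}
  C_a^2:=2^{-3/2}\Big(1+\frac{2\lambda b}{\sqrt\pi}+\frac{\lambda^2b^2}{2}+\cE\Big)\,,\\
  \cE:=\frac{b^2}{2\sqrt\pi}\sum_{m\in\M}(c_m^+)^2
  \int_0^\infty e^{-2\sqrt{m^2-1}\,x/b-x^2/4}\,dx\,.
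\end{gathered}
\end{equation}

\begin{Theorem}\label{Thm.main}
For every $a>0$,
\begin{align*}
  \lim_{t\to\infty}\,(1+t)^{3/4}\,\|S_\pi(t)\|_{L^2(\Omega,K)\to L^2(\Omega)}&=C_a\,,\\
  \sup_{t\geq0}\,(1+t)^{3/4}\,\|S_\pi(t)\|_{L^2(\Omega,K)\to L^2(\Omega)}&=\max\{1,C_a\}\,.
\end{align*}
In particular, $\gamma_\pi=3/4$, and \eqref{rate} holds for $\theta=\pi$ and
$\gamma=3/4$ with the best constant $C=\max\{1,C_a\}$.
\end{Theorem}

The function $a\mapsto C_a$ is continuous and increases strictly from
$2^{-3/4}$ to infinity. Hence $C_a=1$ for exactly one half-width $a_*$
(numerically, $a_*\approx0.814$). At this half-width the answer to the second
question of \cite{KZ2} changes.

\begin{Corollary}\label{Cor}
Let $c(a)$ be the largest $c$ for which \eqref{rate} holds with $\theta=\pi$,
$C=1$ and $\gamma=1/4+c$. Then $c(a)=1/2$ for $a\leq a_*$, while $0<c(a)<1/2$
for $a>a_*$. Moreover,
\[
  \lim_{a\to\infty}c(a)\log a=\tfrac18\log2\,.
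\]
\end{Corollary}

If $1+t$ is replaced by $t$, the Gaussian form of the weight is immaterial. We
write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the pairing of
$L^2(\Omega)$, and $[u](x):=\|u(x,\cdot)\|_{L^2((-a,a))}$.

\begin{Theorem}\label{Thm.general}
\emph{(i)} For every even measurable weight $w:\R\to[1,\infty)$,
\begin{align*}
  \sup_{t>0}\,t^{3/4}\|S_\pi(t)\|_{L^2(\Omega,w)\to L^2(\Omega)}
  &=\lim_{t\to\infty}t^{3/4}\|S_\pi(t)\|_{L^2(\Omega,w)\to L^2(\Omega)}\\
  &=(128\pi)^{-1/4}\,\|w^{-1/2}h^+\|\,.
\end{align*}
This quantity is finite if and only if $\int_\R x^2\,w(x)^{-1}dx<\infty$.

\emph{(ii)} Let $u_0\in L^2(\Omega)$ with $\int_\R(1+|x|)[u_0](x)\,dx<\infty$.
Then $\|S_\pi(t)u_0-U_t\|=o(t^{-3/4})$ as $t\to\infty$, where
\[
  U_t(\pm x,\pm y):=(h^+\pm h^-,u_0)\,
  \frac{x\,e^{-x^2/(4t)}}{4\sqrt\pi\,t^{3/2}}\,\J_1(y)\,,\qquad x>0\,.
\]
\end{Theorem}

Apart from \cite{KZ2}, the closest work is that of Grillo, Kova\v{r}\'{\i}k
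and Pinchover \cite{GKP}. For the geometrically twisted Dirichlet tubes of
\cite{KZ1}, they used positive solutions at the threshold to obtain two-sided
heat kernel bounds and the endpoint exponent $3/4$. Their constants are
unspecified, and switched boundary conditions are not covered. For the present
model, a Hardy inequality was proved in \cite{KK}, the limit of small width was
studied in \cite{BC}, and absolute continuity of the spectrum was established in
\cite{BDK}. Briet, Dittrich and Soccorsi \cite{BDS} showed that the matching
equations for the generalized eigenfunctions are solvable, and solved them
numerically.

We solve these equations exactly. This allows us to compare the eigenfunctions
with $h^+$ on a long interval of energies, and so to obtain sharp bounds for all
times. The idea of matching modes by infinite products with prescribed zeros is
classical in diffraction theory \cite{ML}. Related formulae are known for the
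Dirac equation on a cylinder with one branch point, see \cite[App.~A]{FZ} and
\cite{L}.

Section~\ref{Sec.pre} fixes the setting, and Section~\ref{Sec.free} computes the
norm in the untwisted strip, which we need for short times. The stationary
problem is solved in Section~\ref{Sec.stat}. The results above are proved in
Section~\ref{Sec.decay}, and Section~\ref{Sec.end} contains closing comments.

\section{Preliminaries}\label{Sec.pre}

The operator $-\Delta_\theta$ is defined by the form $\|\nabla u\|^2$ on the
space $\mathfrak D_\theta$ of functions in $H^1(\Omega)$ that vanish on
$\Gamma_\theta^D$. Its semigroup preserves positivity and dominates that of the
Dirichlet Laplacian in $\Omega$ \cite[Ch.~4]{O}. The elements of
$\mathfrak D_\pi$ which are restrictions of functions from $C_0^\infty(\R^2)$
are dense in $\mathfrak D_\pi$ \cite[App.~B]{DK}. Since points have zero
capacity, we may also require them to vanish near $(0,\pm a)$. It suffices to
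consider real initial data.

Put $H:=-\Delta_\pi-E_1\geq0$ and $\|u\|_w:=\|w^{1/2}u\|$. The quantity to be
estimated is
\begin{equation}\label{N}
  N_w(t):=\|S_\pi(t)\|^2_{L^2(\Omega,w)\to L^2(\Omega)}
  =\sup_{\|u\|_w=1}(u,e^{-2tH}u)\,.
\end{equation}
By the spectral theorem and H\"older's inequality, $\log N_w$ is convex.

We say that $u$ has parity $\sigma\in\{+,-\}$ if $u(-x,-y)=\sigma u(x,y)$. The
two parity classes reduce $H$, and for even $w$ they are orthogonal in
$L^2(\Omega,w)$ as well. If $u$ has parity $-$, then $|u|$ has parity $+$ and
$(u,e^{-2tH}u)\leq(|u|,e^{-2tH}|u|)$. The supremum in \eqref{N} may therefore be
restricted to functions of parity $+$ with bounded support.

Finally, dilation by the factor $b$ reduces the problem to $a=\pi/4$, that is, to
$b=E_1=1$. It replaces $t$ by $t/b^2$ and $w(x)$ by $w(bx)$, and it leaves the
assertions of Theorem~\ref{Thm.general} invariant.

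\section{The untwisted strip}\label{Sec.free}

\begin{Proposition}\label{Prop.free}
For all $t>0$,
\begin{equation}\label{free}
  N_K(t)\leq N^0(t):=\|S_0(t)\|^2_{L^2(\Omega,K)\to L^2(\Omega)}
  =\big(1+t+\sqrt{t^2+2t}\,\big)^{-1/2}.
\end{equation}
Moreover, for every weight $w\geq1$,
\begin{equation}\label{ultra}
  (u,e^{-tH}u)\leq(4\pi t)^{-1/2}\,\|u\|_w^2\int_\R\frac{dx}{w(x)}\,.
\end{equation}
\end{Proposition}

\begin{proof}
Let $P(t)$ be the heat semigroup on $\R$. The operator $H$ is the form sum of
$H_1:=-\partial_x^2$ and the direct integral $H_2$ of the transverse operators
$-\partial_y^2-E_1\geq0$. By the Trotter--Kato formula for form sums
\cite{Kato}, $e^{-tH}$ is the strong limit of $(e^{-tH_1/n}e^{-tH_2/n})^n$.
Since $[e^{-tH_1}u]\leq P(t)[u]$ and $[e^{-tH_2}u]\leq[u]$, we get
\[
  [e^{-tH}u]\leq P(t)[u]\,.
\]
The kernel of $P(t)$ is at most $(4\pi t)^{-1/2}$, so \eqref{ultra} follows from
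the Schwarz inequality. We also obtain
$N_K(t)\leq\|K^{-1/2}P(2t)K^{-1/2}\|$, and the right side equals $N^0(t)$ by
separation of variables.

Put $\alpha:=\sqrt{t^2+2t}-t<1$ and $\varphi(x):=e^{-x^2/(4\alpha)}$. As
$\alpha(\alpha+2t)=2t$, we have
$P(2t)\varphi=(1+2t+\alpha)^{-1/2}K\varphi$. Thus $K^{1/2}\varphi$ is a positive
eigenfunction of $K^{-1/2}P(2t)K^{-1/2}$. By Schur's test its eigenvalue is the
norm.
\end{proof}

\section{The stationary problem}\label{Sec.stat}

Throughout this section $a=\pi/4$.

\subsection{Solution of the matching equations}

Let $E=1+k^2$ lie in the rectangle $0\leq\Re E\leq8$, $0\leq\Im E\leq1$, with
$k$ in the closed first quadrant. For odd $n\geq3$ put
\[
  \kappa_{\pm n}:=\sqrt{n^2-E}\,,\qquad \omega_n:=n+\kappa_n\,,\qquad
  p_n(\zeta):=\frac{\omega_n^2-\zeta^2}{2n\omega_n}\,,
\]
where $\Re\kappa_n>0$. For $r\in\{3,5\}$ introduce the entire functions
\[
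  P_r(\zeta):=\prod_{j\geq0}p_{r+4j}(\zeta)\,,\qquad
  G_r(\mu):=\prod_{j\geq0}\Big(1-\frac{\mu^2}{(r+4j)^2}\Big)
  =\frac{\Gamma(\frac r4)^2}{\Gamma(\frac{r+\mu}4)\,\Gamma(\frac{r-\mu}4)}\,.
\]
The first product converges because $p_n(\zeta)=1+O((1+|\zeta|^2)/n^2)$, and
$P_r(0)\neq0$. Here and below, all bounds are uniform in $E$. From
$\omega_n^2+E=2n\omega_n$ we find that
$p_n(\mu+\kappa)\,p_n(\mu-\kappa)=1-\mu^2/n^2$ whenever $\kappa^2=\mu^2-E$.
Hence
\begin{equation}\label{factor}
  P_r(\mu+\kappa)\,P_r(\mu-\kappa)=G_r(\mu)
  \qquad\mbox{if}\quad\kappa^2=\mu^2-E\,.
\end{equation}

Define
\[
  F_-(\mu,\kappa):=P_5(\mu+\kappa)\,P_3(\mu-\kappa)\,,\qquad
  F_+(\mu,\kappa):=(\mu+\kappa)\,F_-(\mu,\kappa)\,,
\]
and fix $\sigma\in\{+,-\}$. Separating even and odd powers of $\kappa$, we obtain
entire functions $A$ and $B$, depending continuously on $E$, such that
\[
  F_\sigma(\mu,\kappa)=B(\mu)+\kappa A(\mu)
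  \qquad\mbox{if}\quad\kappa^2=\mu^2-E\,.
\]
Since $F_\sigma(-\mu,-\kappa)=-\sigma F_\sigma(\mu,\kappa)$, we have
$A(-\mu)=\sigma A(\mu)$ and $B(-\mu)=-\sigma B(\mu)$. For $m\in\M$ the factor
$p_{|m|}$ in $F_\sigma(m,\kappa_m)$ vanishes, so that
\begin{equation}\label{zeros}
  B(m)=-\kappa_mA(m)\,,\qquad
  A(m)=-\frac{F_\sigma(m,-\kappa_m)}{2\kappa_m}\,,\qquad m\in\M\,.
\end{equation}
Furthermore, \eqref{factor} gives
\begin{equation}\label{Jost}
  F_-(1,ik)\,F_-(1,-ik)=G_3(1)\,G_5(1)=\pi/4\,.
\end{equation}
In particular $F_\sigma(1,-ik)\neq0$ on the whole rectangle.

\begin{Proposition}\label{Prop.solution}
Let $\Psi$ be the function of parity $\sigma$ given for $x>0$ by
\[
  \Psi(x,y):=\Big(A(1)\cos kx+B(1)\frac{\sin kx}{k}\Big)\J_1(y)
  +\sum_{m\in\M}A(m)\,e^{-\kappa_mx}\J_m(y)\,.
\]
Then $\chi(x)\Psi\in\mathfrak D_\pi$ for all $\chi\in C_0^\infty(\R)$, and
\begin{equation}\label{weak}
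  \int_\Omega(\nabla\Psi\cdot\nabla v-E\,\Psi v)=0
\end{equation}
for all $v\in\mathfrak D_\pi$ with bounded support. Moreover,
\begin{equation}\label{flux}
  A(1)B(1)=\sum_{m\in\M}\kappa_mA(m)^2\,.
\end{equation}
\end{Proposition}

\begin{proof}
The reflection formula and Stirling's formula yield
\[
  |G_r(\mu)|\leq C(1+|\mu|)^{1-r/2}e^{a|\Im\mu|}\,.
\]
Let $|\mu|$ be large and $\kappa^2=\mu^2-E$. One of the numbers $\mu\mp\kappa$,
call it $\zeta$, is $O(|\mu|^{-1})$. By \eqref{factor}, $F_-(\mu,\kappa)$ equals
$G_5(\mu)P_3(\zeta)/P_5(\zeta)$ if $\zeta=\mu-\kappa$, and
$G_3(\mu)P_5(\zeta)/P_3(\zeta)$ if $\zeta=\mu+\kappa$. In both cases
$|F_\pm(\mu,\kappa)|\leq C|\mu|^{-1/2}e^{a|\Im\mu|}$. Using both signs of
$\kappa$, we conclude that
\begin{equation}\label{growth}
  (1+|\mu|)\,|A(\mu)|+|B(\mu)|\leq C(1+|\mu|)^{-1/2}e^{a|\Im\mu|}\,.
\end{equation}
By the Paley--Wiener--Schwartz theorem \cite[Thm.~7.3.1]{H}, $A$ and $B$ are
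Fourier transforms of distributions supported in $[-a,a]$. Hence there are
distributions $f$ and $g$ supported in $[-a,a]$, of parities $\sigma$ and
$-\sigma$ in $y$, such that $\langle f,\J_\mu\rangle=A(\mu)$ and
$\langle g,\J_\mu\rangle=B(\mu)$.

Let $\eta\in C_0^\infty((-a,a))$ have coefficients $\eta_m$ in the orthonormal
basis $\{\J_m\}_{m\in\{1\}\cup\M}$. The series $\sum\eta_m\J_m$ converges on $\R$
uniformly with all derivatives. Its sum is odd about $a$ and even about $-a$, so
it agrees with $\eta$ in a neighbourhood of $[-a,a]$. Therefore
\begin{equation}\label{pairing}
  \langle f,\eta\rangle=\sum_mA(m)\,\eta_m\,,\qquad
  \langle g,\eta\rangle=\sum_mB(m)\,\eta_m\,.
\end{equation}

By \eqref{growth}, $\sum|m||A(m)|^2<\infty$. The series over $\M$ in the
definition of $\Psi$ thus converges in $H^1$ of the right half-strip, and $\Psi$
vanishes on $\Gamma_\pi^D$. By \eqref{pairing}, the trace $\Psi(0+,\cdot)$ is the
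restriction of $f$ to $(-a,a)$. The parity of $f$ shows that it coincides with
$\Psi(0-,\cdot)$, which proves the first assertion.

Integrating by parts in each mode and using \eqref{zeros}, we get
\begin{equation}\label{half}
  \int_{\Omega\cap\{x>0\}}(\nabla\Psi\cdot\nabla v-E\,\Psi v)
  =-\sum_mB(m)\,v_m(0)\,,
\end{equation}
where $v_m(x)$ are the coefficients of $v(x,\cdot)$. If $v$ is smooth and
vanishes near $(0,\pm a)$, the right side is $-\langle g,v(0,\cdot)\rangle$. By
symmetry the left half-strip contributes
$-\sigma\langle g,v(0,-\,\cdot)\rangle=\langle g,v(0,\cdot)\rangle$. This proves
\eqref{weak} for such $v$, and the general case follows by density.

Finally take $v=\chi\Psi$ with $\chi$ even and $\chi(0)=1$. The two halves of
the strip now contribute equally to \eqref{weak}. Hence \eqref{half} vanishes,
which is \eqref{flux}.
\end{proof}

\subsection{Phases and amplitudes}

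Now let $1\leq E\leq8$, so that $0\leq k\leq\sqrt7$, and put
$\psi_k^\sigma:=\Psi/|F_\sigma(1,ik)|$. Since $A(1)$ and $B(1)$ are real and
$F_\sigma(1,ik)=B(1)+ikA(1)$,
\begin{equation}\label{psi}
  \psi_k^\sigma(x,y)=\frac{\sin(kx+\delta_\sigma)}{k}\,\J_1(y)
  +\sum_{m\in\M}c_m^\sigma(E)\,e^{-\kappa_mx}\J_m(y)\,,\qquad x>0\,,
\end{equation}
where $\delta_\sigma=\arg F_\sigma(1,ik)$. At $k=0$ the first term is understood
as a limit. With $\nu_n:=\kappa_n/n=\sqrt{1-E/n^2}$, a direct computation shows
that
\begin{equation}\label{pn}
  p_n(\mu-\kappa)=\frac{\nu_n\mu+\kappa}{\mu+\kappa}
  \qquad\mbox{if}\quad\kappa^2=\mu^2-E\,.
\end{equation}
Taking $(\mu,\kappa)=(1,\pm ik)$, we obtain
\begin{equation}\label{delta}
  \delta_-=\sum_{j\geq0}(\phi_{4j+3}-\phi_{4j+5})\,,\qquad
  \delta_+=\phi+\delta_-\,,
\end{equation}
where
\[
  \phi:=\arctan k\,,\qquad
  \phi_n:=\arctan\frac{k}{\nu_n}=\arcsin(\rho_n\sin\phi)\,,\qquad
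  \rho_n:=\frac{n}{\sqrt{n^2-1}}\,.
\]
Taking $(\mu,\kappa)=(n,\kappa_n)$ in \eqref{pn}, we obtain
\[
  W_n:=\frac{P_3(n-\kappa_n)}{P_5(n-\kappa_n)}
  =\prod_{j\geq0}\frac{\nu_{4j+3}+\nu_n}{\nu_{4j+5}+\nu_n}\,.
\]
Hence \eqref{factor}, \eqref{zeros} and \eqref{Jost} give, for $m\in\M$ and
$n=|m|$,
\begin{equation}\label{c}
  c_m^-(E)=-\frac{1}{\sqrt\pi\,\kappa_n}\times
  \begin{cases}G_3(n)/W_n\,,&m>0\,,\\ G_5(n)\,W_n\,,&m<0\,,\end{cases}
  \qquad
  c_m^+(E)=\frac{m-\kappa_n}{\sqrt E}\,c_m^-(E)\,.
\end{equation}

By \eqref{delta}, $\delta_\pm/k\to\lambda_\pm$ as $k\to0$. Thus $\psi_0^\pm$ are
the functions $h^\pm$ of \eqref{h}, with $c_m^\pm:=c_m^\pm(1)$, and \eqref{flux}
becomes
\begin{equation}\label{sumrule}
  \sum_{m\in\M}\sqrt{m^2-1}\;(c_m^\pm)^2=\lambda_\pm\,.
\end{equation}
Truncating the alternating series \eqref{lambda} at $n=13$ and $n=15$, we find
\begin{equation}\label{lambda.num}
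  1.045<\lambda<1.048\,.
\end{equation}

\subsection{The spectral measure}

Let $\Pi$ be the spectral projection of $H$ for the interval $[0,7]$.

\begin{Proposition}\label{Prop.spectral}
Let $u\in L^2(\Omega)$ be real, of parity $\sigma$, and such that
$\int_\R(1+|x|)[u]\,dx<\infty$. Then $k\mapsto(\psi_k^\sigma,u)$ is continuous on
$[0,\sqrt7]$ and
\[
  (u,\Pi e^{-\tau H}u)
  =\frac1\pi\int_0^{\sqrt7}e^{-\tau k^2}\,(\psi_k^\sigma,u)^2\,k^2\,dk\,,
  \qquad\tau\geq0\,.
\]
\end{Proposition}

\begin{proof}
By \eqref{growth}, $[\psi_k^\sigma](x)\leq C(1+|x|)$. This gives the continuity
and allows us to assume that $u=0$ for $|x|>R$.

Let $E$ lie in our rectangle, with $\Im E>0$, and put $z:=E-1=k^2$ and
$\varphi:=(H-z)^{-1}u$. On $x>0$ the coefficients of $\varphi$ satisfy
$-\varphi_m''+(m^2-E)\varphi_m=u_m$. So for $x>R$ we have
$\varphi_1=\alpha e^{ikx}$, while $\varphi_m$ is a multiple of $e^{-\kappa_mx}$
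for $m\in\M$. Choose an even $\chi\in C_0^\infty(\R)$ equal to $1$ on $[-R,R]$.
Test the equation for $\varphi$ with $\chi\Psi$, and subtract \eqref{weak} with
$v=\chi\varphi$. Only the first mode has a non-zero Wronskian for $x>R$, whence
\[
  \int_\Omega\Psi u
  =\int_\Omega\chi'\,(\Psi\,\partial_x\varphi-\varphi\,\partial_x\Psi)
  =2\alpha\,F_\sigma(1,-ik)\,.
\]
Consequently $\alpha$ extends continuously to the closed rectangle. The
differential equation then shows that $\varphi_1$ and $\varphi_1'$ are uniformly
bounded on $[0,R]$.

Testing the equation for $\varphi$ with $\overline\varphi$ and using the parity,
we get
\[
  \sum_m\int_0^\infty\big(|\varphi_m'|^2+(m^2-E)|\varphi_m|^2
  -u_m\overline{\varphi_m}\big)\,dx=0\,.
\]
The term $m=1$ equals $-\varphi_1'(0)\overline{\varphi_1(0)}$ and is bounded.
Since $\Re(m^2-E)\geq1$ for $m\in\M$, it follows that
$\sum_{m\in\M}\int_0^\infty|\varphi_m|^2$ is bounded as well. Therefore
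\[
  \Im\,(u,(H-z)^{-1}u)=\Im z\,\|\varphi\|^2
  =2|\alpha|^2e^{-2R\Im k}\,\Re k+O(\Im z)\,.
\]
As $\Im z\to0$, this converges uniformly for $\Re z\in[-1,7]$. The limit is $0$
for $z\leq0$ and $\frac k2(\psi_k^\sigma,u)^2$ for $z=k^2\geq0$. By the Stieltjes
inversion formula, the spectral measure of $u$ has no atom in $[0,7]$ and equals
$\frac{k}{2\pi}(\psi_k^\sigma,u)^2\,dz$ there.
\end{proof}

\subsection{Comparison with the threshold solution}

From now on we write $\delta:=\delta_+$ and
\[
  q(k):=\frac{1+k^2/100}{1+k^2}\,,\qquad
  e_k(x):=\sum_{m\in\M}c_m^+(E)^2\,e^{-2\kappa_m|x|}\,.
\]
Thus $[\psi_k^+]^2=k^{-2}\sin^2(k|x|+\delta)+e_k(x)$ and
$[h^+]^2=(|x|+\lambda)^2+e_0(x)$.

\begin{Proposition}\label{Prop.compare}
For $0\leq k\leq\sqrt7$ and $x\in\R$,
\begin{gather}
  0\leq\delta\leq\pi/2\,,\qquad
  \sin^2\delta\leq\lambda^2k^2q(k)\,,\qquad
  \sin2\delta\leq2\lambda k\,q(k)\,,\label{phase}\\
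  e_k(x)\leq e_0(x)+0.039\,k^2\,.\label{evan}
\end{gather}
\end{Proposition}

\begin{proof}
The angles $\phi_n<\pi/2$ decrease to $\phi$, so \eqref{delta} gives
$\phi\leq\delta=\phi_3-\sum_j(\phi_{4j+5}-\phi_{4j+7})$. The derivative of
$\rho\mapsto\arcsin(\rho\sin\phi)$ is at least $\tan\phi=k$ on $[1,\rho_3]$.
Hence $\delta\leq\phi_3-(\rho_3-\lambda)k$. We also have
$k\cos\phi_3=\sqrt{1-k^2/8}\,\sin\phi$ and $0<\rho_3-\lambda<0.016$. By the
concavity of the sine,
\[
  \sin\delta\leq\big(\rho_3-(\rho_3-\lambda)(1-k^2/8)\big)\sin\phi
  \leq\lambda\,(1+k^2/500)\sin\phi\,.
\]
Together with $\cos\delta\leq\cos\phi$ and $(1+k^2/500)^2\leq1+k^2/100$, this
proves \eqref{phase}.

To prove \eqref{evan}, put
$\Lambda:=1+\sum_j(\nu_{4j+3}^{-1}-\nu_{4j+5}^{-1})$. Then
$1\leq1+\nu_3^{-1}-\nu_5^{-1}\leq\Lambda\leq\nu_3^{-1}$. From
$2E\,\partial_E\nu_n=\nu_n-\nu_n^{-1}$ we get
$2E\,\partial_E\log(\nu_l+\nu_n)=1-(\nu_l\nu_n)^{-1}$, and \eqref{c} yields
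\[
  D_m:=E\,\partial_E\log c_m^+(E)^2
  =\nu_n^{-2}-1+\sgn(m)\,\Lambda\,\nu_n^{-1}\,,\qquad n=|m|\,.
\]
For $E\leq8$ we have $\nu_3^{-1}\leq1+E/4\leq3$ by convexity, and
$\nu_n^{-1}\leq5/\sqrt{17}<1.213$ for $n\geq5$. Hence
$D_{-3}\leq\nu_3^{-1}(\nu_5^{-1}-1)-1<0$, and $D_m\leq25/17-2<0$ for $m\leq-7$.
So $c_m^+(E)^2\leq(c_m^+)^2$ for all negative $m$. For positive $m$ we have
$D_m\leq1.69+0.304E$, whence
\[
  c_m^+(E)^2\leq E^{1.69}e^{0.304(E-1)}\,(c_m^+)^2\leq(1+41k^2)\,(c_m^+)^2\,.
\]
The last step holds because the middle factor is convex in $E$ and smaller than
$288$ at $E=8$.

By \eqref{c}, \eqref{sumrule} and \eqref{lambda.num},
\[
  \sum_{m\in\M}(c_m^+)^2\leq\frac{1.048}{\sqrt8}\,,\qquad
  \sum_{m\in\M,\,m>0}(c_m^+)^2
  \leq\frac{(5-\sqrt{24})^2}{\sqrt{24}}\,\lambda_-<10^{-4}\,.
\]
Finally, let $r:=\kappa_m/\sqrt{m^2-1}\in[\sqrt{1-k^2/8},1]$. The inequality
$X^r\leq X+1-r$ for $X\in[0,1]$ shows that
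\[
  e^{-2\kappa_m|x|}\leq e^{-2\sqrt{m^2-1}\,|x|}+\frac{k^2}{8+\sqrt8}\,.
\]
Altogether, $e_k-e_0\leq(0.0343+0.0041)\,k^2$.
\end{proof}

\section{The decay of the heat semigroup}\label{Sec.decay}

\subsection{Reduction to the first mode}

We keep $a=\pi/4$ and use the probability averages
\[
  \langle F\rangle_\tau:=\frac{4\tau^{3/2}}{\sqrt\pi}
  \int_0^\infty F(k)\,k^2e^{-\tau k^2}dk\,.
\]
We have $\langle k^2\rangle_\tau=3/(2\tau)$ and
$\langle k^4\rangle_\tau=15/(4\tau^2)$. Since $1-q=0.99\,k^2/(1+k^2)$, the
Schwarz inequality gives
\begin{equation}\label{q}
  1-\langle q\rangle_\tau
  \geq0.99\,\frac{\langle k^2\rangle_\tau^2}{\langle k^2+k^4\rangle_\tau}
  =\frac{2.97}{2\tau+5}\,.
\end{equation}

\begin{Proposition}\label{Prop.key}
For every even weight $w\geq1$ and every $\tau\geq1/2$,
\[
  4\sqrt\pi\,\tau^{3/2}N_w(\tau/2)\leq\int_\R
  \bigg(\Big\langle\mathbf 1_{\{k^2\leq7\}}\frac{\sin^2(k|x|+\delta)}{k^2}\Big\rangle_\tau
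  +e_0(x)+\frac1{8\tau}\bigg)\frac{dx}{w(x)}\,.
\]
\end{Proposition}

\begin{proof}
Let $u$ have parity $+$, bounded support and $\|u\|_w=1$. Then
$(\psi_k^+,u)^2\leq\int_\R[\psi_k^+]^2w^{-1}dx$. By
Proposition~\ref{Prop.spectral} and \eqref{evan}, the quantity
$4\sqrt\pi\,\tau^{3/2}(u,\Pi e^{-\tau H}u)$ obeys the asserted bound with
$0.0585/\tau$ in place of $1/(8\tau)$.

For the rest of the spectrum we use
$(1-\Pi)e^{-\tau H}\leq e^{1/2-7\tau}e^{-H/14}$ and \eqref{ultra}:
\[
  4\sqrt\pi\,\tau^{3/2}(u,(1-\Pi)e^{-\tau H}u)
  \leq\frac{2\sqrt{14}\,\tau^{5/2}e^{1/2-7\tau}}{\tau}\int_\R\frac{dx}{w(x)}\,.
\]
The numerator decreases for $\tau\geq1/2$, so it is at most
$\frac12\sqrt7\,e^{-3}<0.066$. Since $0.0585+0.066<1/8$, the claim follows.
\end{proof}

\subsection{General weights and the asymptotic profile}

\begin{proof}[Proof of Theorem~\ref{Thm.general}]
We may assume $a=\pi/4$. With $\tau=2t$, part (i) says that
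$4\sqrt\pi\,\tau^{3/2}N_w(\tau/2)$ is at most $\|w^{-1/2}h^+\|^2$ and tends to
this value as $\tau\to\infty$.

For $\tau\leq1/2$ the upper bound follows from \eqref{ultra}, because
$2\tau\leq1\leq[h^+]^2$. Let $\tau\geq1/2$. By \eqref{phase},
\[
  \frac{\sin^2(k|x|+\delta)}{k^2}
  \leq\Big(|x|\cos\delta+\frac{\sin\delta}{k}\Big)^2
  \leq x^2+2\lambda|x|+\lambda^2q(k)\,,
\]
and by \eqref{q}, $1-\langle q\rangle_\tau\geq2.97/(12\tau)>1/(8\tau)$. The upper
bound now follows from Proposition~\ref{Prop.key}.

Conversely, Proposition~\ref{Prop.spectral} shows that
$4\sqrt\pi\,\tau^{3/2}(u,e^{-\tau H}u)\to(h^+,u)^2$ for every $u$ of parity $+$
with bounded support. Take $u=\mathbf 1_{\{|x|<R\}}\,h^+/w$ and let
$R\to\infty$. This gives the matching lower bound for the limit, whether finite
or not. The finiteness criterion holds because $[h^+]$ is comparable to $1+|x|$.

For (ii) we may assume that $u_0$ has parity $\sigma$. Put
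$\hat u(k):=(\psi_k^\sigma,u_0)$. By Proposition~\ref{Prop.spectral} and
polarization,
\[
  e^{-tH}u_0=\frac1\pi\int_0^{\sqrt7}e^{-tk^2}\hat u(k)\,\psi_k^\sigma\,k^2\,dk
  +O(e^{-7t})\,,
\]
where the remainder is measured in $L^2(\Omega)$. The series over $\M$ in
\eqref{psi} is bounded in $L^2$ uniformly in $k$, so it contributes
$O(t^{-3/2})$. For $x>0$ the coefficient of $\J_1$ in the integral is
\[
  \frac1\pi\,\Im\int_0^\infty e^{ikx}\,k\,e^{-tk^2}Z(k)\,dk\,,\qquad
  Z:=\mathbf 1_{\{k^2\leq7\}}\,e^{i\delta_\sigma}\hat u\,.
\]
The function $Z$ is bounded and continuous at $0$, with $Z(0)=(h^\sigma,u_0)$.
By Plancherel's theorem, replacing $Z$ by $Z(0)$ causes an error $o(t^{-3/4})$ in
$L^2$. The resulting expression equals
$Z(0)\,x\,e^{-x^2/(4t)}/(4\sqrt\pi\,t^{3/2})$.
\end{proof}

\subsection{The Gaussian weight}

Now $a>0$ is arbitrary. Put $L_1:=2\lambda b/\sqrt\pi$ and
$L_2:=\lambda^2b^2/2$. Dropping $e^{-x^2/4}$ in \eqref{Ca} and using
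\eqref{sumrule}, we find $\cE\leq\lambda b^3/(32\sqrt\pi)$. So by
\eqref{lambda.num},
\begin{equation}\label{numbers}
  1.179\,b<L_1<1.183\,b\,,\qquad 0.546\,b^2<L_2<0.55\,b^2\,,\qquad
  \cE<0.0185\,b^3\,.
\end{equation}
For $0\leq s<1$ define
\begin{align*}
  \Xi(s):={}&\frac{(1-s)^{-1/2}-(1+s)^{-1/2}}{s}
  +Q(s)\bigg(\frac{L_1}{(1+s)\sqrt{1-s}}+\frac{L_2}{(1+s)^{3/2}}\bigg)\\
  &+\frac{\cE}{(1-s)^{3/2}}+\frac{b^4s}{32\,(1-s)^{5/2}}\,,
  \qquad\qquad Q(s):=1-\frac{2.97\,b^2s}{4+(4+5b^2)s}\,,
\end{align*}
where the first term equals $1$ at $s=0$.

\begin{Proposition}\label{Prop.Xi}
The function $\Xi$ is convex, $\Xi(0)=2^{3/2}C_a^2$, and
\[
  (2+2t)^{3/2}N_K(t)\leq\Xi\Big(\frac1{1+t}\Big)
  \qquad\mbox{for}\quad t\geq b^2/4\,.
\]
\end{Proposition}

\begin{proof}
The first term of $\Xi$ and the last two are power series with non-negative
coefficients. The function $Q$ is the sum of a positive constant and the
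reciprocal of a positive affine function, so it is log-convex. The negative
powers of $1\pm s$ are log-convex too. Hence $\Xi$ is convex. The value $\Xi(0)$
is read off from \eqref{Ca}.

Apply Proposition~\ref{Prop.key} with $w(x)=K(bx)$ and $\tau=2t/b^2$. After
substituting $k=b\xi$ and rescaling $x$, it reads
\[
  N_K(t)\leq\frac2\pi\int_0^{\sqrt7/b}e^{-2t\xi^2}I(\xi)\,d\xi
  +(2t)^{-3/2}\Big(\cE+\frac{b^4}{32t}\Big)\,,
\]
where, with $\delta$ evaluated at $k=b\xi$,
\begin{align*}
  I(\xi)&:=\int_0^\infty\sin^2(\xi x+\delta)\,e^{-x^2/4}dx\\
  &\phantom{:}=\frac{\sqrt\pi}{2}\big(1-e^{-4\xi^2}\big)
  +2\xi\sin2\delta\int_0^1e^{-4\xi^2(1-r^2)}dr
  +\sqrt\pi\,e^{-4\xi^2}\sin^2\delta\,.
\end{align*}
We insert \eqref{phase} and extend the integration to all $\xi>0$. Let
$s:=1/(1+t)$. For $0<p\leq2t+4$, inequality \eqref{q} gives
\[
  \int_0^\infty\xi^2q(b\xi)\,e^{-p\xi^2}d\xi
  =\frac{\sqrt\pi}{4p^{3/2}}\,\langle q\rangle_{p/b^2}
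  \leq\frac{\sqrt\pi}{4p^{3/2}}\,Q(s)\,.
\]
Since $\int_0^1(2t+4-4r^2)^{-3/2}dr=(2t+4)^{-1}(2t)^{-1/2}$, the term containing
$I$ is at most
\[
  \frac{(2t)^{-1/2}-(2t+4)^{-1/2}}2
  +Q(s)\bigg(\frac{L_1}{(2t+4)\sqrt{2t}}+\frac{L_2}{(2t+4)^{3/2}}\bigg)\,.
\]
It remains to note that $2t=(2+2t)(1-s)$ and $2t+4=(2+2t)(1+s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.main}]
Integration of \eqref{h} gives $(128\pi)^{-1/4}\|K^{-1/2}h^+\|=C_a$, so the limit
is a case of Theorem~\ref{Thm.general}. Since $N_K(0)=1$, we only have to prove
that
\begin{equation}\label{goal}
  \forall t\geq0\,,\qquad N_K(t)\leq M\,(1+t)^{-3/2}\,,
  \qquad\mbox{where}\quad M:=\max\{1,C_a^2\}\,.
\end{equation}

\emph{The case $b\geq2$.} For $t\leq b^2/4$, \eqref{free} and \eqref{numbers}
give
\[
  (2+2t)^{3/2}N_K(t)\leq\frac{(2+2t)^{3/2}}{(1+2t)^{1/2}}
  \leq3+2t\leq1+L_1+L_2\leq2^{3/2}C_a^2\,.
\]
For $t\geq b^2/4$ it is enough, by Proposition~\ref{Prop.Xi} and convexity, to
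check that $\Xi(s)\leq\Xi(0)$ at the single point $s=4/(4+b^2)\leq1/2$.

At this point $Q(s)=1-2.97b^2/(8+6b^2)\leq0.63$, and the last term of $\Xi$ is
$\frac18b^2(1-s)^{-3/2}$. By convexity on $[0,1/2]$, the first term of $\Xi$ is
at most $1.2$, and
\[
  \frac1{(1+s)\sqrt{1-s}}\leq1\,,\quad (1+s)^{-3/2}\leq1-0.91s\,,\quad
  (1-s)^{-3/2}\leq1+3.66s\,.
\]
Using \eqref{numbers} and then $b^2s\leq\min\{4,b\}$, we obtain
\begin{align*}
  \Xi(s)-\Xi(0)
  &\leq0.2-0.37L_1-(0.37+0.5733s)L_2+3.66s\,\cE+\tfrac18b^2(1+3.66s)\\
  &\leq0.2-0.436\,b-0.077\,b^2+(0.145+0.068\,b)\,b^2s\\
  &\leq0.2-0.019\,b-0.077\,b^2<0\,.
\end{align*}

\emph{The case $b\leq2$.} Now Proposition~\ref{Prop.Xi} applies for all
$t\geq1$. We claim that
\begin{equation}\label{claim}
  \Xi(1/2)\leq0.933\cdot2^{3/2}M\,.
\end{equation}
By \eqref{numbers},
\[
  \Xi(1/2)\leq1.196+Q(1/2)\,(1.116\,b+0.3\,b^2)+2.829\,\cE+0.0884\,b^4\,,
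\]
where $Q(1/2)=0.406+7.128/(12+5b^2)$. For $b\leq1$ the product $b\,Q(1/2)$
increases with $b$, and we find $\Xi(1/2)\leq2.51<0.933\cdot2^{3/2}$. For
$1\leq b\leq2$ the quantity $Q(1/2)$ is convex in $b$, hence at most
$1.023-0.197b$. With \eqref{numbers} this gives
\[
  \frac{\Xi(1/2)-0.933\,\Xi(0)}{b}
  \leq\frac{0.263}{b}+0.042-0.421\,b-0.024\,b^2+0.0884\,b^3\,.
\]
The right side is convex on $[1,2]$ and less than $-0.05$ at both ends. This
proves \eqref{claim}, and the convexity of $\Xi$ yields \eqref{goal} for
$t\geq1$.

For $T:=1+t\leq9/8$ we have $T^2(T^2-1)\leq1$, and therefore
$T+\sqrt{T^2-1}\geq T^3$. So \eqref{free} yields \eqref{goal} for $t\leq1/8$.

For the remaining times consider $\ell(t):=(2/3)^{3/2}e^{1/2-t}$. The affine
function $\log\ell$ is the tangent at $t=1/2$ to the convex function
$-\frac32\log(1+t)$, so $\ell(t)\leq(1+t)^{-3/2}$. By \eqref{free} and
\eqref{claim},
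\begin{gather*}
  N_K(1/8)\leq\frac4{1+\sqrt{17}}<0.79<\ell(1/8)\,,\\
  N_K(1)\leq0.933\cdot2^{-3/2}M<0.33\,M<M\ell(1)\,.
\end{gather*}
Since $\log N_K$ is convex, $N_K\leq M\ell$ on $[1/8,1]$. This completes the
proof of \eqref{goal}.
\end{proof}

\subsection{The best exponent with constant one}

\begin{proof}[Proof of Corollary~\ref{Cor}]
The set of admissible $c$ is closed. By Theorem~\ref{Thm.main}, $c(a)\leq1/2$,
with equality exactly when $C_a\leq1$, that is, when $a\leq a_*$.

Let $a>a_*$ and $T:=1+t$. By \eqref{free} and \eqref{goal},
\[
  T^{1/2}N_K(t)\leq
  \min\Big\{\big(1+\sqrt{1-T^{-2}}\,\big)^{-1/2},\ C_a^2/T\Big\}\,.
\]
Put $T_0:=\sqrt2\,C_a^2$ and define $c\in(0,1/2)$ by
$T_0^{4c}=1+(1-T_0^{-2})^{1/2}$. The function
$r\mapsto\log(1+\sqrt{1-e^{-2r}})$ is concave and vanishes at $0$. Hence the
first entry of the minimum is at most $T^{-2c}$ for $T\leq T_0$. For $T\geq T_0$
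the second entry is $2^{-1/2}T_0/T\leq T_0^{1-2c}/T\leq T^{-2c}$. Thus
$c(a)\geq c>0$. By \eqref{Ca}, $T_0$ is comparable to $a^2$ for large $a$, so
$c\log a\to\frac18\log2$.

For the opposite bound we compare with the Dirichlet Laplacian in $\Omega$,
whose lowest transverse eigenvalue is $4E_1$. Domination and separation of
variables give
\[
  N_K(t)\geq e^{-6E_1t}N^0(t)\geq e^{-6t/b^2}(2T)^{-1/2}\,.
\]
Therefore $4c(a)\log(1+t)\leq\log2+12t/b^2$ for all $t>0$. The choice
$t=b^2/\log b$ yields $\limsup_{a\to\infty}c(a)\log a\leq\frac18\log2$.
\end{proof}

\section{Conclusions}\label{Sec.end}

In the similarity variables of \cite{KZ2}, the switch of boundary conditions
acts in the limit as a Dirichlet wall across the strip.
Theorem~\ref{Thm.general} shows that such a wall predicts the shape of the
solution at large times, but not its amplitude. The amplitudes in the two halves
are the pairings of the data with $h^+\pm h^-$, and each of them depends on the
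initial heat on both sides of the switch. This is why $C_a$ grows with the width,
and why the value $2^{-3/4}$ belonging to a true wall appears only as $a\to0$.

Two questions are left open. For $a>a_*$ we have determined the exponent $c(a)$
only asymptotically. We also do not know whether the supremum and the limit in
Theorem~\ref{Thm.general}(i) still coincide when the weight is not even.

\end{document}
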